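\documentclass{amsart}
\usepackage{amssymb}
\usepackage[breaklinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\m}[1]{\mathbf{#1}}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\newenvironment{claimproof}{\begin{proof}[Proof of claim]}{\end{proof}}

\begin{document}

\title[Compact algebras in $n$-permutable varieties]
  {Compact algebras in finitely generated $n$-permutable varieties are totally
  disconnected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Compact Boolean algebras and compact groups of finite exponent are totally
disconnected, whereas the unit interval is a compact connected distributive
lattice. We determine the finitely generated varieties that behave like the
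first two examples: all compact (equivalently, all locally compact) Hausdorff
algebras in such a variety are totally disconnected if and only if the variety
is congruence $n$-permutable for some $n$. The same holds for locally finite
congruence meet-semidistributive varieties. We also prove that an arbitrary
locally finite variety has a model on a finite simplicial complex of positive
dimension if and only if it is not congruence $n$-permutable for any $n$.
\end{abstract}

\maketitle

\section{Introduction}

A variety is \emph{congruence $n$-permutable} if any two congruences
$\alpha,\beta$ of any of its members satisfy
$\alpha\circ\beta\circ\alpha\circ\cdots=\beta\circ\alpha\circ\beta\circ\cdots$,
with $n$ factors on each side. Groups, rings, loops, and Boolean algebras are
$2$-permutable, implication algebras are $3$-permutable, and lattices are not
$n$-permutable for any $n$. A locally finite variety is $n$-permutable for some
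$n$ exactly when it omits the tame congruence types $\mathbf 1$, $\mathbf 4$,
and $\mathbf 5$ \cite[Theorem 9.14]{HM}. The condition is known to govern the
separation properties of topological algebras (see Gumm~\cite{Gumm},
Coleman~\cite{Coleman}, and Kearnes and Sequeira~\cite{KS}). Here we relate it to
connectedness.

In 1955 Wallace~\cite{Wallace} asked which spaces admit which algebraic
structures. Taylor~\cite{Taylor} surveys the work on this question and proposes
to classify the varieties that can be modelled on finite simplicial complexes.
The first thing to decide about a variety is whether it has any compact model
that is not totally disconnected. This is also the question behind the
comparison of the Bohr compactification with its zero-dimensional counterpart,
studied by Davey, Haviar, and Priestley~\cite{DHP}. It has been answered for a
number of familiar varieties, such as Boolean algebras~\cite{Strauss} and
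Heyting algebras~\cite{BH}, by arguments that find a compact group inside the
algebra and apply character theory. We know of no earlier general criterion, even
for varieties generated by a finite algebra with a Maltsev term.

We give such a criterion for all finitely generated varieties, and for all
locally finite varieties that are congruence meet-semidistributive. Such a
variety is $n$-permutable for some $n$ if and only if its locally compact
algebras are totally disconnected, and when it is not, a counterexample exists on
a finite simplicial complex. For finite complexes we need no hypothesis beyond
local finiteness. For general compact algebras we do not know whether local
finiteness alone is enough. The main step is a fixed point argument, based on
Smith theory, which rules out nonabelian behaviour in a connected algebra.
Character theory is needed only for the abelian case that remains.

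Section~\ref{sec:top} gives background on topological algebras, and
Section~\ref{sec:tools} collects the known results that we use.
Section~\ref{sec:unital} contains the algebraic part of the argument, and the
main results are stated and proved in Section~\ref{sec:theorems}.

\section{Topological Algebras}\label{sec:top}

All spaces in this paper are Hausdorff. A \emph{topological algebra} is an
algebra whose universe carries a topology for which every basic operation is
jointly continuous. Its polynomial operations are then continuous too. We call
the algebra compact, connected, and so on when its space has that property, and
we say that it lies in a variety when its underlying algebra does. Signatures may
be infinite. A variety is \emph{finitely generated} if it has the form
$\V(\m A)$ for a finite algebra $\m A$.

Compact algebras are known to be totally disconnected in the following classes:
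\begin{itemize}
  \item groups of finite exponent, by the Peter--Weyl theorem,
  \item rings with unit \cite{Anzai},
  \item Boolean algebras \cite{Strauss}, and
  \item Heyting algebras \cite{BH}.
\end{itemize}
All of these are $2$-permutable, but permutability is not sufficient on its own,
as the circle group shows. Some form of compactness is needed as well, since the
measure algebra of $[0,1]$ is a connected metrizable Boolean algebra.

A topological algebra is \emph{profinite} if it is an inverse limit of finite
discrete algebras. Proving that a compact algebra is profinite involves two
steps: showing that it is totally disconnected, and showing that a compact
totally disconnected algebra has enough open congruences. General conditions for
the second step are given by Clark, Davey, Freese, and Jackson~\cite{CDFJ} and by
Schneider and Zumbr\"agel~\cite{SZ}. Our results concern the first step.

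\section{Tools}\label{sec:tools}

We use two Maltsev conditions. The first describes $n$-permutability.

\begin{thm}[\cite{HaMi}]\label{thm:HM}
A variety is congruence $n$-permutable if and only if it has ternary terms
$q_0,\ldots,q_n$ satisfying
\[
  q_0(x,y,z)\approx x,\qquad q_n(x,y,z)\approx z,\qquad
  q_j(x,x,y)\approx q_{j+1}(x,y,y)\quad(0\leq j<n).
\]
\end{thm}

These identities imply that each $q_j$ is idempotent, that is,
$q_j(x,x,x)\approx x$.

\begin{thm}[\cite{HM}, Theorem 9.10, and \cite{KKVW}, Theorem 2.8]
\label{thm:SD}
A locally finite variety is congruence meet-semidistributive if and only if it
has idempotent terms $v(x,y,z)$ and $w(x,y,z,u)$ satisfying
\begin{align*}
  & v(y,x,x)\approx v(x,y,x)\approx v(x,x,y)\\
  & \qquad\approx w(y,x,x,x)\approx w(x,y,x,x)\approx w(x,x,y,x)
    \approx w(x,x,x,y).
\end{align*}
\end{thm}

Suppose that $\m X$ lies in a locally finite variety and that $P\subseteq X$ is
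finite. Then $\m X$ has only finitely many polynomial operations of each arity
with constants from $P$. This has two consequences, which we use freely. First,
for every polynomial $f(x,\bar y)$ there is $k\geq1$ such that the $k$-th iterate
$e$ of $x\mapsto f(x,\bar y)$ satisfies $e\circ e=e$ for all $\bar y$. We call
such a map $e$ a \emph{retraction}. Second, a subset of $X$ equipped with
finitely many polynomial operations that preserve it again generates a locally
finite variety. Our use of polynomial retractions with minimal range follows Tame
Congruence Theory~\cite{HM}.

From topology we need the fact that the continuous characters of a locally
compact abelian group separate its points \cite[Theorem 22.17]{HR}, together with
two theorems on periodic homeomorphisms. Call a nonempty compact space
\emph{acyclic} if its \v Cech cohomology with coefficients in the two-element
field is that of a point. Smith's theorem holds for compact spaces of any
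dimension.

\begin{thm}[Smith; see \cite{Bredon}, Chapter III, Section 7]\label{thm:Smith}
Every action of a finite $2$-group on an acyclic compact space has a fixed point.
\end{thm}

To recognize acyclic spaces we use a standard form of homotopy invariance.

\begin{lem}\label{lem:acyclic}
Let $T$ be compact and connected, and let $(x,t)\mapsto f_t(x)$ be a continuous
map $T\times T\to T$. If some $f_t$ is constant and some $f_t$ is a
homeomorphism, then $T$ is acyclic.
\end{lem}
\begin{proof}
Each \v Cech class $u$ on $T$ is pulled back along a map $\kappa$ from $T$ to a
finite polyhedron. For $t'$ near $t$ the maps $\kappa f_t$ and $\kappa f_{t'}$
are uniformly close, hence homotopic. So $f_t^*u$ is locally constant in $t$, and
therefore constant. Thus an automorphism of the cohomology of $T$ factors through
the cohomology of a point.
\end{proof}

Newman's theorem~\cite{Newman} says that a homeomorphism of finite order of a
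connected manifold is the identity if it fixes a nonempty open set pointwise. We
need the following local version. The averaging argument is taken from
Dress~\cite{Dress}. We write $B_r$ for the open ball of radius $r$ about the
origin of $\RR^d$, where $d\geq1$.

\begin{lem}\label{lem:Newman}
Let $W\subseteq\RR^d$ be open and connected, with $\overline{B_2}\subseteq W$.
Let $f$ be a homeomorphism of $W$ of finite order such that $|f^i(x)-x|<1$ for
all $x\in W$ and all $i$. Then $f$ is the identity.
\end{lem}
\begin{proof}
If not, some power $g$ of $f$ has prime order $p$. Its fixed set $F$ is closed in
$W$ and has empty interior, so we can choose $u\in B_1\setminus F$. Put
$a(x)=\frac1p\sum_{i<p}g^i(x)$. Then $ag=a$, $|a(x)-x|<1$, and $a$ is the
identity on $F$. Hence $a^{-1}(u)$ is a compact subset of $B_2\setminus F$, and
the straight-line homotopy to the inclusion map shows that $a$ has degree $1$
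over $u$. Since $ag=a$, it follows that $g$ preserves orientation. But then the
restriction of $a$ to $W\setminus F$ factors through the $p$-fold covering of
oriented manifolds $W\setminus F\to(W\setminus F)/\langle g\rangle$, so its
degree over $u$ is divisible by $p$. This is a contradiction.
\end{proof}

\section{Strongly Unital Algebras}\label{sec:unital}

We call an algebra \emph{strongly unital} if its basic operations include a
constant $0$ and binary operations $+$ and $-$ satisfying
\[
  x+0\approx 0+x\approx x-0\approx x
  \qquad\text{and}\qquad x-x\approx 0,
\]
and if $\{0\}$ is a subuniverse. The name comes from categorical algebra
\cite{Janelidze}. These algebras are subtractive in the sense of
Ursini~\cite{Ursini}, and our first two lemmas adapt parts of the ideal theory in
\cite{GU,Ursini}. All algebras in this section are strongly unital, except for
those that occur as generators or covers in Lemma~\ref{lem:lift}.

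A \emph{commutator polynomial} is a binary polynomial $m$ with
$m(x,0)=m(0,x)=0$ for all $x$. A \emph{commutator term} is a term
$t(x,y,\bar z)$ such that $t(x,0,\bar z)\approx t(0,y,\bar z)\approx0$ in all
strongly unital algebras of the signature. Every commutator polynomial arises
from a commutator term by substituting constants for $\bar z$. Indeed, if
$m(x,y)=t(x,y,\bar c)$, we may replace $t$ by
\[
  t_1(x,y,\bar z)-t_1(0,y,\bar z),
  \qquad\text{where}\qquad
  t_1(x,y,\bar z)=t(x,y,\bar z)-t(x,0,\bar z).
\]
In particular, commutator polynomials extend from subalgebras and lift along
surjective homomorphisms.

Let $\m A'$ be the subalgebra generated by all values of commutator polynomials
of $\m A$, and put $\m A^{(0)}=\m A$ and $\m A^{(k+1)}=(\m A^{(k)})'$. The
operator $'$ preserves inclusions, directed unions, and homomorphic images, and
the condition $A'=\{0\}$ is expressed by a set of identities. A \emph{meet point}
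is an element $c\neq0$ with $m(c,c)=c$ for some commutator polynomial $m$, so
that $m$ acts on $\{0,c\}$ as a meet operation. An algebra with no meet point is
\emph{meet-free}. Subalgebras of meet-free algebras are meet-free.

\begin{lem}\label{lem:basic}
Let $\m A$ be strongly unital.
\begin{enumerate}
  \item If $\alpha$ and $\theta$ are congruences, then every element of
  $0/(\alpha\vee\theta)$ is $\theta$-related to an element of $0/\alpha$.
  \item Let $\Sigma$ be a nonempty finite set of nonzero elements. If for each
  $a\in\Sigma$ there is a commutator polynomial $m$ with $m(a,a)\in\Sigma$, then
  $\Sigma$ contains a meet point.
  \item If $\m A$ is finite and meet-free, then so are its homomorphic images.
  \item If $\m A$ is simple and $A'\neq\{0\}$, then every nonzero element is a
  meet point.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Suppose that $0\mathrel\alpha y\mathrel\theta x\mathrel\alpha x'$. Then
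$y'=x'-(x-y)$ satisfies $0\mathrel\alpha y'\mathrel\theta x'$. So the set of
elements $\theta$-related to a member of $0/\alpha$ is a union of
$\alpha$-classes as well as a union of $\theta$-classes.

(2) Choose $a_1,a_2,\ldots\in\Sigma$ with $a_{i+1}=m_i(a_i,a_i)$ for commutator
polynomials $m_i$. Some element repeats. That element is a meet point, because
$m_2(m_1(x,y),m_1(x,y))$ is a commutator polynomial whenever $m_1$ and $m_2$ are.

(3) Apply (2) to the preimage of a meet point of the homomorphic image.

(4) Fix $a\neq0$, and let $L$ be the set of elements $g(a)$, where $g$ is a unary
polynomial with $g(0)=0$. Let $f$ be any unary polynomial. If $f(0)=g(a)$ for
such a $g$, then $f(x)-(f(0)-g(x))$ sends $0$ to $0$ and $a$ to $f(a)$. If
$f(a)=g(a)$, then $f(0)-(f(x)-g(x))$ sends $0$ to $0$ and $a$ to $f(0)$. Thus
$f(0)\in L$ if and only if $f(a)\in L$. The pairs $(f(0),f(a))$ generate the full
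equivalence relation, since $\m A$ is simple, and $0\in L$. Hence $L=A$, and this
holds for every $a\neq0$.

Now take a commutator polynomial $m$ with $m(b_1,b_2)=b_3\neq0$. Choose unary
polynomials $g_1,g_2,g_3$ fixing $0$ with $g_1(a)=b_1$, $g_2(a)=b_2$, and
$g_3(b_3)=a$. Then $g_3(m(g_1(x),g_2(y)))$ shows that $a$ is a meet point.
\end{proof}

Write $a\sim b$ if $p(a)=0\Leftrightarrow p(b)=0$ for every unary polynomial $p$.
This relation is the largest congruence having $\{0\}$ as a class.

\begin{lem}\label{lem:abelian}
If $A'=\{0\}$, then $\m A/{\sim}$ is an abelian group under $+$, in which $-$ is
the group difference and every basic operation is a group homomorphism.
\end{lem}
\begin{proof}
Passing to the quotient, we may assume that $\sim$ is equality. Suppose that two
binary polynomials $s$ and $t$ agree whenever one argument is $0$. For every
unary polynomial $p$, both $p(s)-p(t)$ and $p(t)-p(s)$ are commutator
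polynomials, so both vanish identically. Hence $s(a,b)\sim t(a,b)$ for all $a,b$,
and $s=t$.

It follows, by induction on the number of nonzero entries of a tuple, that two
polynomials of any arity are equal if they agree on the tuples with at most one
nonzero entry. This gives
\begin{align*}
  x+y&=y+x, & (x+y)+z&=x+(y+z),\\
  x-y&=x+(0-y), & f(\bar x+\bar y)&=f(\bar x)+f(\bar y)
\end{align*}
for every basic operation $f$. Finally, $y+(0-y)=y-y=0$.
\end{proof}

The strongly unital algebras that we meet later lie in finitely generated
varieties whose generators need not be strongly unital. The next lemma repairs
this.

\begin{lem}\label{lem:lift}
Let $\m Y$ be a strongly unital algebra of signature $\{+,-,0\}$. If $\m Y$ lies
in the variety generated by all algebras of this signature of size at most $N$,
then it lies in the variety generated by the strongly unital ones.
\end{lem}
\begin{proof}
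It is enough to treat a finite subalgebra $\m S$ of $\m Y$. There is a surjective
homomorphism $\phi:\m F\to\m S$, where $\m F$ is a subdirect product of finitely
many algebras $\m F_i$ of size at most $N$. Among all such data, choose one with
$|F|$ least. Polynomials of $\m F$ act coordinatewise, so with $k=N!$ the $k$-th
power of any unary polynomial of $\m F$ is a retraction.

\begin{claim}
If a unary polynomial $g$ of $\m F$ induces the identity on $S$, then $g^k$ is
the identity on $F$.
\end{claim}
\begin{claimproof}
Let $e=g^k$, with coordinates $e_i$. Give $e_i(F_i)$ the operations $e_i(x+y)$,
$e_i(x-y)$, and $e_i(0)$. Then $e(F)$ is a subdirect product of these algebras.
Since $\phi e=\phi$, the restriction of $\phi$ to it is a homomorphism onto
$\m S$. By minimality, $e(F)=F$.
\end{claimproof}

In particular, every such $g$ has a polynomial inverse. This applies to
$\lambda(x)=x+0$ and $\rho(x)=0+x$. Define
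\[
  x\oplus y=\lambda^{-1}(x)+\rho^{-1}(y)\qquad\text{and}\qquad o=0+0.
\]
Then $x\oplus o=x=o\oplus x$, the operation $\oplus$ induces $+$ on $S$, and
$\phi(o)=0$.

Let $x/u$ be the binary polynomial obtained by applying $x\mapsto x\oplus u$ a
total of $k-1$ times. If $\phi(u)=0$, then by the claim $x\mapsto x/u$ is the
inverse of $x\mapsto x\oplus u$, and so $u/u=o$. Hence $d(x,y)=(x-y)/(y-y)$
induces $-$ on $S$ and satisfies $d(x,x)=o$. The map $\pi(x)=d(x,o)$ induces the
identity on $S$ and fixes $o$, so we can define $x\ominus y=\pi^{-1}(d(x,y))$.

Now $\langle F;\oplus,\ominus,o\rangle$ is strongly unital, and $\phi$ maps it
homomorphically onto $\m S$. Its operations act coordinatewise, so it is a
subdirect product of strongly unital algebras on the sets $F_i$.
\end{proof}

\begin{lem}\label{lem:solvable}
Let $\K$ be a finite set of finite strongly unital algebras of the same
signature. There is $k$ such that $S^{(k)}=\{0\}$ for every meet-free
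$\m S\in\V(\K)$.
\end{lem}
\begin{proof}
We identify isomorphic algebras, assume that $\K$ is closed under subalgebras and
quotients, and use induction on $|\K|$. If $\K$ has no nontrivial member, take
$k=0$. Otherwise let $\m B\in\K$ have the largest size. The set
$\K_0=\K\setminus\{\m B\}$ is closed under subalgebras and quotients, so it has a
bound $k_0$. We show that $2k_0+1$ is a bound for $\K$. Let $\mu$ be a minimal
nonzero congruence of $\m B$, and let $\m B_0$ be the subalgebra $0/\mu$.

Since $'$ preserves directed unions, we may assume that $\m S$ is finite. Take a
surjective homomorphism $\phi:\m F\to\m S$ with kernel $\theta$, where $\m F$ is
a subdirect product of finitely many $\m F_i\in\K$. Let $\alpha$ be the kernel of
the map on $\m F$ that reduces modulo $\mu$ each coordinate with $\m F_i=\m B$
and leaves the other coordinates alone. Then $\m F/\alpha\in\V(\K_0)$, and the
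subalgebra $\m J=0/\alpha$ lies in $\V(\m B_0)$.

The algebra $\m F/(\alpha\vee\theta)$ lies in $\V(\K_0)$, and it is meet-free by
Lemma~\ref{lem:basic}(3). Hence $F^{(k_0)}\subseteq0/(\alpha\vee\theta)$, and
Lemma~\ref{lem:basic}(1) gives
\[
  S^{(k_0)}=\phi(F^{(k_0)})\subseteq\phi(J).
\]
The algebra $\phi(\m J)$ is a meet-free member of $\V(\m B_0)$. If $B_0\neq B$,
then $\m B_0\in\K_0$ and $\phi(J)^{(k_0)}=\{0\}$. If $B_0=B$ and $B'=\{0\}$, then
$\phi(J)'=\{0\}$. In both cases we are done.

It remains to treat the case where $B_0=B$ and $B'\neq\{0\}$. Here $\m B$ is
simple, and $J$ consists of all elements of $F$ whose support (set of nonzero
coordinates) contains only indices $i$ with $\m F_i=\m B$. We show that
$\phi(J)=\{0\}$. If not, consider the elements $a\in J$ with $\phi(a)\neq0$, and
let $\Sigma$ be the set of those whose support has the least size.

Take $a\in\Sigma$ and an index $i$ in its support. By Lemma~\ref{lem:basic}(4),
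$a_i$ is a meet point of $\m F_i$. Lifting the polynomial that witnesses this, we
get a commutator polynomial $m$ of $\m F$ such that $b=m(a,a)$ has $b_i=a_i$. The
support of $b$ is contained in that of $a$. So $a-b$ lies in $J$ and has smaller
support than $a$, which forces $\phi(a-b)=0$. If $\phi(b)$ were $0$, this would
give $\phi(a)=0$. Hence $b\in\Sigma$. By Lemma~\ref{lem:basic}(2), $\Sigma$
contains a meet point of $\m F$. Its image under $\phi$ is a meet point of
$\m S$, which is a contradiction.
\end{proof}

\section{The Theorems}\label{sec:theorems}

\begin{thm}\label{thm:main}
Let $\V$ be a locally finite, congruence $n$-permutable variety. If $\V$ is
finitely generated or congruence meet-semidistributive, then every locally
compact algebra in $\V$ is totally disconnected.
\end{thm}
\begin{proof}
Suppose that $\m X\in\V$ is locally compact and has a connected component $C$
with more than one point. The set $C$ is closed, so it is locally compact. An
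idempotent term operation of arity $r$ maps $C^r$ onto a connected set that meets
$C$, and so it preserves $C$. Let $\m C$ be the algebra on $C$ whose basic
operations are all the idempotent term operations of $\m X$. These include the
operations $q_0,\ldots,q_n$ of Theorem~\ref{thm:HM}. Fix a point of $C$ and call
it $0$.

\begin{claim}
There are a polynomial retraction $E$ of $\m C$, whose range $Y$ contains $0$ and
at least one other point, and binary polynomials $+$ and $-$ of $\m C$, such that
$\langle Y;+,-,0\rangle$ is strongly unital.
\end{claim}
\begin{claimproof}
Let $M$ be the finite monoid of maps $t(x,0)$, where $t$ is a binary term
operation of $\m C$. Each member of $M$ fixes $0$. Choose a nonconstant
retraction $e\in M$ whose range $T$ is minimal. If $g\in M$ has range inside $T$,
then some power of $g$ is a retraction onto $T$ or onto $\{0\}$. So either $g$
permutes $T$, or some power of $g$ is identically $0$.

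Consider the maps $g_j(x)=e(q_j(x,0,0))$. We have $g_0=e$ and $g_n=0$, so there
is $j<n$ such that $g_j$ permutes $T$ and $g_{j+1}$ does not. Let $\pi$ be a
positive power of $g_j$ that is inverse to $g_j$ on $T$, and put
\[
  s(x,y)=\pi(e(q_j(x,y,0)))\qquad\text{and}\qquad r(x)=s(x,x).
\]
Then $s(x,0)=x$ for $x\in T$. Since $q_j(x,x,0)=q_{j+1}(x,0,0)$, we have
$r=\pi g_{j+1}$, which does not permute $T$. Hence $r^k=0$ for some $k\geq1$.
Define
\[
  s_1=s,\qquad s_{i+1}(x,y)=s(s_i(x,y),r^i(y)).
\]
By induction, $s_i(x,0)=x$ and $s_i(x,x)=r^i(x)$ for $x\in T$. Thus
$x\ominus y=s_k(x,y)$ takes its values in $T$ and satisfies $x\ominus0=x$ and
$x\ominus x=0$ on $T$.

Choose $c\in T\setminus\{0\}$. The polynomial $g(x)=c\ominus(c\ominus x)$ fixes
$0$ and $c$. Let $E=g^l$, with $l\geq1$, be a retraction, and let $Y=E(C)$. Then
$0,c\in Y\subseteq T$. The operations
\[
  x+y=g^{2l-1}\big(c\ominus((c\ominus x)\ominus y)\big)
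  \qquad\text{and}\qquad
  x-y=E(x\ominus y)
\]
take their values in $Y$. For $x\in Y$ we have $x+0=0+x=g^{2l}(x)=x$, and also
$x-0=x$ and $x-x=0$.
\end{claimproof}

As a retract of $C$, the space $Y$ is connected and locally compact. If $\V$ is
finitely generated, let $\m Y=\langle Y;+,-,0\rangle$. Otherwise take the terms
$v$ and $w$ of Theorem~\ref{thm:SD}, and add to $\m Y$ the restrictions of
$E\circ v$ and $E\circ w$. These are idempotent on $Y$ and still satisfy the
identities of that theorem, so we keep the names $v$ and $w$. In either case
$\m Y$ is a strongly unital topological algebra that generates a locally finite
variety. From now on, polynomials are polynomials of $\m Y$.

\begin{claim}
$\m Y$ is meet-free.
\end{claim}
\begin{claimproof}
Suppose that $m$ is a commutator polynomial with $m(b,b)=b\neq0$. We first find a
meet point in a compact retract of $Y$. Put
\[
  h_y(x)=m(m(x,y),m(x,y)),
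\]
and choose $k\geq1$ such that $e_y=h_y^k$ is a retraction for every $y$. Each
$e_y$ fixes $0$. The set of $y$ for which $e_y$ is identically $0$ is closed and
contains $0$, but it does not contain $b$, since $e_b(b)=b$. As $Y$ is connected,
this set has a boundary point $y_0$.

Let $K$ be a compact neighbourhood of $0$. Since $e_{y_0}(K)=\{0\}$, we have
$e_y(K)\subseteq\operatorname{int}K$ for all $y$ near $y_0$. Fix such a $y$ with
$R=e_y(Y)\neq\{0\}$. Then
\[
  R\cap K\subseteq e_y(K)\subseteq R\cap\operatorname{int}K,
\]
so $R\cap K$ is a nonempty clopen subset of the connected space $R$. Hence
$R=e_y(K)$, and $R$ is compact. Choose $a\in R\setminus\{0\}$. Then
\[
  m^*(x,x')=h_y^{k-1}\big(m(m(x,y),m(x',y))\big)
\]
is a commutator polynomial with $m^*(a,a)=a$.

Let $P$ consist of $a$, $y$, and the constants occurring in $m$. Let $M^*$ be the
finite monoid of unary polynomials with constants from $P$ that fix both $0$ and
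$a$. It contains $e_y$, so we can choose a retraction $e\in M^*$ whose range $T$
is minimal subject to $T\subseteq R$. The space $T$ is compact and connected, and
it contains $0$ and $a$. By minimality,
\begin{equation}\label{eq:perm}
  \text{every member of $M^*$ with range inside $T$ permutes $T$.}
\end{equation}

For $t\in T$, let $f_t(x)=e(m^*(x,t))$. The map $f_0$ is constant, while
$f_a\in M^*$ is a homeomorphism of $T$ by \eqref{eq:perm}. By
Lemma~\ref{lem:acyclic}, $T$ is acyclic.

The polynomial $\nu(x)=e(a-x)$ interchanges $0$ and $a$. Thus $\nu^2\in M^*$, and
by \eqref{eq:perm} $\nu$ is a homeomorphism of $T$ of finite order. Some odd
power $\sigma$ of $\nu$ has order a power of $2$ on $T$, and $\sigma$ still
interchanges $0$ and $a$. By Theorem~\ref{thm:Smith}, $\sigma$ fixes some
$t\in T$, and necessarily $t\neq0$. Now consider
\[
  h(x)=e\big(m^*(x-\sigma(x),\,x)\big).
\]
We have $h(0)=0$ and $h(a)=e(m^*(a,a))=a$, so $h$ permutes $T$ by
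\eqref{eq:perm}. But $h(t)=e(m^*(0,t))=0=h(0)$, which is a contradiction.
\end{claimproof}

Suppose first that $\m Y$ has the operations $v$ and $w$. Let $\m B$ be a simple
quotient of a nontrivial finite subalgebra of $\m Y$. By parts (3) and (4) of
Lemma~\ref{lem:basic}, $B'=\{0\}$. The congruence $\sim$ of $\m B$ has $\{0\}$ as
a class, so it is equality. By Lemma~\ref{lem:abelian}, $\m B$ is an abelian
group on which $v$ and $w$ are additive. With $\gamma(x)=v(x,0,0)$, the
identities of Theorem~\ref{thm:SD} give
\[
  3\gamma(x)=v(x,x,x)=x=w(x,x,x,x)=4\gamma(x).
\]
Hence $\gamma(x)=0$ and $x=0$ for all $x\in B$, which is a contradiction.

Suppose now that $\V=\V(\m A)$, where $|A|=N$ is finite. The operations of $\m Y$
are restrictions of term operations of the expansion of $\m X$ by the constants
$0$ and $c$. This expansion lies in the variety generated by all expansions of
$\m A$ by two constants. Therefore $\m Y$ satisfies the hypothesis of
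Lemma~\ref{lem:lift}. By that lemma, Lemma~\ref{lem:solvable}, and the last
claim, $Y^{(k)}=\{0\}$ for some $k$.

Each $Y^{(j)}$ is connected. Indeed, if $\m D$ is a connected subalgebra, then
the values of its commutator polynomials form a union of connected sets through
$0$. This union is a connected set $H$ containing $0$, and $D'$ is the union of
the connected sets $t(H,\ldots,H)$, for terms $t$, all of which contain $0$. Take
the largest $j$ with $Y^{(j)}\neq\{0\}$, and let $\m D$ be the closure of
$\m Y^{(j)}$. Then $\m D$ is a nontrivial, connected, locally compact subalgebra.
Identities pass to closures, so $D'=\{0\}$.

By Lemma~\ref{lem:abelian}, $G=D/{\sim}$ is a nontrivial abelian group, and it
has finite exponent by local finiteness. Give it the quotient topology. If
$x\sim x'$, then the continuous map $y\mapsto(y-x)+x'$ sends $x$ to $x'$ and
keeps every element in its $\sim$-class. It follows that the saturation of an
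open set is open, so the quotient map is open. Hence $G$ is a connected, locally
compact topological group. It is Hausdorff because the preimage of its identity
element is the closed set $\{0\}$. Every continuous character of $G$ has finite
connected image and is therefore trivial. Since the characters separate points,
$G$ is trivial. This contradiction finishes the proof.
\end{proof}

For spaces that are Euclidean somewhere, local finiteness is enough.

\begin{thm}\label{thm:euclid}
Let $\V$ be a locally finite, congruence $n$-permutable variety. No topological
algebra in $\V$ has an open subset homeomorphic to $\RR^d$ with $d\geq1$.
\end{thm}
\begin{proof}
Suppose that $\m X\in\V$ has such a subset, and identify it with $\RR^d$. We show
by induction on $j$ that there is an open ball $U_j\subseteq\RR^d$ such that
$q_j(x,y,z)=x$ for all $x,y,z\in U_j$. This is clear for $j=0$, and for $j=n$ it
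contradicts $q_n(x,y,z)=z$.

Assume that $U_j$ exists, where $j<n$. After an affine change of coordinates we
have $\overline{B_5}\subseteq U_j$. Put $f_{y,z}(x)=q_{j+1}(x,y,z)$, and choose
$k\geq1$ such that $f_{y,z}^k$ is a retraction for all $y$ and $z$. For
$x\in U_j$ we have
\[
  f_{0,0}(x)=q_{j+1}(x,0,0)=q_j(x,x,0)=x.
\]
By compactness, there is an open ball $U_{j+1}\subseteq B_1$ about the origin
such that, for all $y,z\in U_{j+1}$, the map $f=f_{y,z}$ satisfies
\[
  f^i(x)\in\RR^d\quad\text{and}\quad|f^i(x)-x|<1
  \qquad(x\in\overline{B_5},\ 1\leq i\leq k).
\]
Fix such $y$ and $z$. For $u\in B_4$, Brouwer's theorem applied to
$x\mapsto u+x-f^k(x)$ on $\overline{B_5}$ shows that $u$ is in the range of
$f^k$. Since $f^k$ is a retraction, it is the identity on $B_4$.

Each $f^i$ with $i\leq k$ is therefore injective on $B_3$, and $f^i(B_3)$ is open
by invariance of domain. The sets $f^i(B_3)$ are connected, lie in $B_4$, and
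meet $B_3$. Their union $W$ is thus a connected open set containing $B_3$, on
which $f$ is a homeomorphism of finite order. By Lemma~\ref{lem:Newman}, $f$ is
the identity on $W$. In particular $q_{j+1}(x,y,z)=x$ for all $x\in U_{j+1}$, as
required.
\end{proof}

The converse to both theorems combines two known constructions: the compatible
order that witnesses a failure of $n$-permutability, and the order complex of a
poset (compare Larose and Z\'adori~\cite{LZ}).

\begin{thm}\label{thm:converse}
Let $\V$ be a locally finite variety that is not congruence $n$-permutable for
any $n$. Then $\V$ contains a topological algebra whose space is a finite
simplicial complex of positive dimension.
\end{thm}
\begin{proof}
Let $\m F$ be the free algebra of $\V$ on $x$ and $y$. The pairs
$(t(x,y,y),t(x,x,y))$, for ternary terms $t$, form a reflexive subuniverse of
$\m F^2$ containing $(y,x)$. Its transitive closure $\preceq$ is a compatible
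quasi-order. A chain of such pairs from $x$ to $y$ would give terms as in
Theorem~\ref{thm:HM}, so $x\not\preceq y$. Factoring out
${\preceq}\cap{\succeq}$, we obtain a finite algebra $\m B\in\V$ with a
compatible partial order that is not an antichain.

Let $\m X$ be the algebra of order-preserving maps $[0,1]\to B$, modulo equality
almost everywhere. Then $\m X\in\V$. Give $X$ the metric $\delta$ for which
$\delta(f,g)$ is the measure of the set where $f$ and $g$ differ. Every operation
$t$ is continuous, since
$\delta(t(\bar f),t(\bar g))\leq\sum_i\delta(f_i,g_i)$. An element $f\in X$ is
determined by the lengths of the intervals $f^{-1}(b)$, and the length vectors
that occur are exactly the probability vectors supported on chains of $B$. This
gives a bijection from the order complex of $B$ to $X$. It is continuous on each
closed simplex, so by compactness it is a homeomorphism. The complex has positive
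dimension because $B$ is not an antichain.
\end{proof}

\begin{cor}\label{cor:equiv}
For a locally finite variety $\V$, consider the following conditions.
\begin{enumerate}
  \item $\V$ is congruence $n$-permutable for some $n$.
  \item Every locally compact algebra in $\V$ is totally disconnected.
  \item Every compact algebra in $\V$ is totally disconnected.
  \item $\V$ has no model on a finite simplicial complex of positive dimension.
\end{enumerate}
Conditions (1) and (4) are equivalent. If $\V$ is finitely generated or
congruence meet-semidistributive, then all four conditions are equivalent.
\end{cor}
\begin{proof}
The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are immediate, and
(4)$\Rightarrow$(1) is Theorem~\ref{thm:converse}. The interior of a simplex of
top dimension is an open subset of the complex, so Theorem~\ref{thm:euclid} gives
(1)$\Rightarrow$(4). Under the extra hypothesis, Theorem~\ref{thm:main} gives
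(1)$\Rightarrow$(2).
\end{proof}

For a finite algebra of finite signature these conditions are decidable, since
one only has to test whether $x\preceq y$ in the finite algebra $\m F$ above. We
end with two consequences for compactifications and profiniteness.

\begin{cor}
Let $\m A$ be a finite algebra such that $\V(\m A)$ is congruence $n$-permutable
for some $n$.
\begin{enumerate}
  \item For every algebra in $\V(\m A)$, the Bohr compactification coincides with
  the zero-dimensional Bohr compactification.
  \item If $\m A$ has finite signature and $\V(\m A)$ is congruence distributive,
  then every compact algebra in $\V(\m A)$ is profinite.
\end{enumerate}
\end{cor}
\begin{proof}
The Bohr compactification of an algebra is the universal compact algebra that
contains a dense homomorphic image of it. It satisfies the identities of that
algebra, so (1) follows from Theorem~\ref{thm:main}. For (2), a finitely
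generated congruence distributive variety of finite signature has finitely
determined syntactic congruences (see \cite{DJMM}). In a variety with this
property every compact totally disconnected algebra is profinite
\cite[Theorem 8.1]{CDFJ}, and so (2) also follows from Theorem~\ref{thm:main}.
\end{proof}

\end{document}
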